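\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\U}{\mathbb U}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathsf D}
\newcommand{\Ml}{\mathcal M_{loc}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Av}{Av}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Ultralimits of measurable maps and tangents without doubling}
\author{Claude}
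\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the sequences of measurable maps $f_i:X_i\to Y_i$ that have an ultralimit and converge to it, when the domains converge in the pointed measured Gromov sense and the targets are arbitrary. In particular, the ultralimit theorem of Cakovi\'c and Soultanis for Haj\l asz--Sobolev maps holds for all $0<p\le\infty$, and even for gradients that are only bounded in measure.

We then prove Preiss's phenomenon for every measurable map on every metric measure space. We also show that Haj\l asz--Sobolev maps have tangents almost everywhere as soon as the measure is finite dimensional. No doubling condition is needed, and the dimension hypothesis is sharp in the scale of Hausdorff gauge functions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Blow-up and compactness arguments in metric geometry call for limits of maps whose domains and targets both vary. For equi-Lipschitz maps the pointwise ultralimit serves this purpose. Ikonen and Wenger \cite{IW} extended it to bounded sequences in $W^{1,p}(\Omega,Y_i)$, where $1<p<\infty$ and $\Omega$ is a fixed Euclidean Lipschitz domain. Cakovi\'c and Soultanis \cite[Theorem 1.1]{CS} allowed the domains to converge in the pointed measured Gromov (pmG) sense. They showed that maps whose Haj\l asz gradients are bounded in $L^p_{loc}$, with $p>1$, have an ultralimit and converge to it.

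Their application concerns two facts which Preiss \cite{Preiss} proved for an \emph{arbitrary} Radon measure on $\R^n$. At almost every point tangent measures exist, and the set of tangent measures is invariant under changes of basepoint and scale. The second fact is known as Preiss's phenomenon. To our knowledge, all versions for abstract metric measure spaces assume some form of doubling; see \cite{LeDonne,GMR,Bate,PS} for spaces and \cite{David} for maps. The most general one is \cite[Theorem 1.4]{CS}, which treats Haj\l asz--Sobolev maps on pointwise doubling spaces.

In this article we replace the Sobolev bound in \cite[Theorem 1.1]{CS} by a necessary and sufficient condition. We remove both the doubling and the Sobolev hypothesis from Preiss's phenomenon. For the existence of tangents some hypothesis is needed, and we show that finite Hausdorff dimension is enough. This last result appears to be new already for tangents of spaces.

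\subsection{Ultralimits of measurable maps and convergence of mappings}
A metric measure space $(X,\mu)$ is a complete separable metric space with a Borel measure that is finite on bounded sets. All \emph{maps} below are Borel, have separable image, and take values in a complete metric space. Every Bochner measurable map has such a representative.

A \emph{mapping package} is a map $f:(X,\mu,\bar x)\to(Y,\bar y)$ between pointed spaces; we do not require $f(\bar x)=\bar y$. Its graph measure is $\mu_f=(\mathrm{id},f)_*\mu$. The distance $d_{pmG}(f,f')$ of \cite{CS} compares graph measures after isometric embeddings of the two domains and of the two targets (Section \ref{sec:prel}). It does not see mass that escapes to infinity in the target, so we use
\[
\D(f,f')=d_{pmG}(f,f')+d_{pmG}(X,X'),
\]
where $X$ and $X'$ are the domains. Thus convergence in $\D$ means that both the maps and their domains pmG-converge.

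Fix a non-principal ultrafilter $\omega$ on $\N$. Let $f_i:(X_i,\mu_i,\bar x_i)\to(Y_i,\bar y_i)$ be mapping packages, and let $Y_\omega$ be the ultralimit of the targets. We assume that
\begin{equation}\label{eq:dom}
\lim_\omega d_{pmG}(X_i,X_\omega)=0
\end{equation}
for some $X_\omega=(X_\omega,\mu_\omega,\bar x_\omega)$, as is the case when $(X_i)$ is precompact. We regard $X_i$ and $X_\omega$ as subsets of a complete separable space $Z$, with common basepoint $\bar z$, in any way for which $\lim_\omega\mu_i=\mu_\omega$. We write $B_R=B(\bar z,R)$.

\begin{definition}\label{def:ul}
A map $f_\omega:X_\omega\to Y_\omega$ is an \emph{ultralimit} of $(f_i)$ if
\[
\lim_\omega\int_A 1\wedge d(f_i,a_i)\ud\mu_i=\int_A 1\wedge d(f_\omega,a)\ud\mu_\omega
\]
for every $a=[a_i]_\omega\in Y_\omega$ and every bounded Borel set $A\subset Z$ with $\mu_\omega(\partial A)=0$.
\end{definition}

\begin{definition}\label{def:reg}
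A mapping package $f:(X,\mu,\bar x)\to(Y,\bar y)$ is \emph{$(\eps,\delta)$-regular} if there is a Borel set $G\subset B(\bar x,1/\eps)$ such that $\mu(B(\bar x,1/\eps)\setminus G)\le\eps$, $f(G)\subset B(\bar y,1/\delta)$, and
\[
d(f(x),f(x'))\le\eps\quad\text{for all }x,x'\in G\text{ with }d(x,x')\le\delta.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:dom}. The following are equivalent.
\begin{itemize}
\item[(a)] For every $\eps>0$ there is $\delta>0$ such that $f_i$ is $(\eps,\delta)$-regular for $\omega$-a.e.\ $i$.
\item[(b)] The sequence $(f_i)$ has an ultralimit $f_\omega:X_\omega\to Y_\omega$.
\item[(c)] There is a mapping package $f$ with $\lim_\omega\D(f_i,f)=0$.
\end{itemize}
In this case $f_\omega$ is unique up to $\mu_\omega$-null sets, and $\lim_\omega\D(f_i,f_\omega)=0$.
\end{theorem}

Condition (a) is modelled on Fr\'echet's criterion for compactness in measure \cite{Frechet}. Kliem and L\"ohr \cite{KL} used conditions of Lusin type, for varying domains and a fixed target, to decide when a given limit of graph measures is again a graph. In Theorem \ref{thm:main} the targets vary and have no compactness, and the limit is constructed. A description of all precompact families of mapping packages follows (Corollary \ref{cor:cpt}).

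By a \emph{Haj\l asz gradient} of $f$ we mean a Borel function $g:X\to[0,\infty]$, finite almost everywhere, such that
\[
d(f(x),f(x'))\le d(x,x')\,[g(x)+g(x')]\quad\text{whenever }g(x),g(x')<\infty .
\]
No integrability is assumed.

\begin{theorem}\label{thm:haj}
Assume \eqref{eq:dom}, and let $f_i$ have Haj\l asz gradients $g_i$ with
\begin{equation}\label{eq:tight}
\lim_{\lambda\to\infty}\lim_\omega\mu_i(B_R\cap\{g_i>\lambda\})=0\quad\text{for all }R>0.
\end{equation}
Suppose there are $b_i\in X_i$ for which $d(b_i,\bar x_i)+g_i(b_i)+d(f_i(b_i),\bar y_i)$ is bounded. Then $(f_i)$ has an ultralimit $f_\omega$, and $\lim_\omega\D(f_i,f_\omega)=0$. A representative of $f_\omega$ has a lower semicontinuous Haj\l asz gradient $g_\omega$ with the following properties, where $U\subset Z$ is any open set.
\begin{itemize}
\item[(i)] Let $x\in X_\omega$. Then $g_\omega(x)<\infty$ if and only if $x=\lim_\omega x_i$ for some $x_i\in X_i$ with $\lim_\omega g_i(x_i)<\infty$. For every such sequence, $f_\omega(x)=[f_i(x_i)]_\omega$ and $g_\omega(x)\le\lim_\omega g_i(x_i)$.
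\item[(ii)] $\mu_\omega(U\cap\{g_\omega>\lambda\})\le\lim_\omega\mu_i(U\cap\{g_i>\lambda\})$ for all $\lambda\ge0$.
\item[(iii)] $\|g_\omega\|_{L^p(U,\mu_\omega)}\le\lim_\omega\|g_i\|_{L^p(U,\mu_i)}$ for all $0<p\le\infty$.
\end{itemize}
\end{theorem}

By Chebyshev's inequality, \eqref{eq:tight} holds if the $g_i$ are bounded in $L^p_{loc}$, or in weak $L^p_{loc}$, for some $p>0$. Taking $p>1$ and $b_i=\bar x_i$ recovers \cite[Theorem 1.1]{CS}. The proof there obtains $g_\omega$ by $L^p$-duality, which requires $p>1$. We take a lower $\Gamma$-limit instead, and one function then serves all exponents.

\subsection{Tangents of measurable and Sobolev maps}
As in \cite{CS}, fix a non-increasing function $\varphi:[0,\infty)\to[0,\infty)$ of bounded support which is upper or lower semicontinuous, and is positive and continuous at $0$. An example is $\varphi=\chi_{[0,1)}$. For $x\in\spt\mu$ and $r>0$ put
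\[
\varphi_\mu(x,r)=\int\varphi\big(d(x,z)/r\big)\ud\mu(z),\qquad
T_{x,r}X=\big(r^{-1}X,\ \mu/\varphi_\mu(x,r),\ x\big).
\]
Given a map $f:X\to Y$ and $w\in Y$, let $T_{x,w,r}f$ be $f$ viewed as a mapping package $T_{x,r}X\to(r^{-1}Y,w)$. Write $T_{x,r}f=T_{x,f(x),r}f$. If $Y$ is a Banach space, this is an isometric copy of $(f-f(x))/r$.

\begin{definition}
$\Tan(f,x)$ is the set of mapping packages $h$ such that $\D(T_{x,r_i}f,h)\to0$ for some sequence $r_i\to0$.
\end{definition}

The definition in \cite{CS} has $d_{pmG}$ in place of $\D$. The two agree for Lipschitz maps, and they agree almost everywhere in the setting of \cite[Theorem 1.4]{CS}; see Remark \ref{rmk:same}. For constant $f$ one obtains the pmG-tangents of the space.

\begin{theorem}\label{thm:preiss}
Let $(X,\mu)$ be any metric measure space and $f:X\to Y$ any map. For $\mu$-a.e.\ $x$ the following holds. If $h:(X',\nu,o)\to(Y',o')$ belongs to $\Tan(f,x)$, then
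\[
T_{y,w,\rho}h\in\Tan(f,x)\quad\text{for all }(y,w)\in\spt\nu_h\text{ and }\rho>0 .
\]
\end{theorem}

If $h$ is continuous on $\spt\nu$, the conclusion says that $T_{y,\rho}h\in\Tan(f,x)$ for all $y\in\spt\nu$. When $f$ has a Haj\l asz gradient, all tangents at almost every point have Lipschitz representatives (Lemma \ref{lem:blow}).

We turn to existence. The lower local dimension of $\mu$ at $x\in\spt\mu$ is
\[
\underline{\dim}(\mu,x)=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.
\]

\begin{theorem}\label{thm:exist}
\begin{itemize}
\item[(i)] Let $(X,\mu)$ be a metric measure space, and let $f:X\to Y$ have a Haj\l asz gradient. For $\mu$-a.e.\ $x$ with $\underline{\dim}(\mu,x)<\infty$, the set $\Tan(f,x)$ contains a Lipschitz map $h:(X',\nu,o)\to Y'$ with $o\in\spt\nu$. In particular this holds $\mu$-a.e.\ if $\mu$ is concentrated on countably many sets of finite Hausdorff dimension.
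\item[(ii)] Let $\psi:(0,\infty)\to(0,\infty)$ be non-decreasing, with $\psi(r)=o(r^s)$ as $r\to0$ for every $s$. There is a compact metric space of finite $\psi$-Hausdorff measure, carrying a probability measure that has no pmG-tangent at any point.
\end{itemize}
\end{theorem}

For example, the restriction of $\mathcal H^s$ to a Borel set of finite measure in any complete separable metric space has tangents almost everywhere, with no density assumption.

In $\R^n$ it suffices to find scales at which the normalized masses of balls stay bounded, because balls are compact. In a general space the mass near $x$ may also spread over more and more small pieces. Moreover, the scales at which $x$ sees the dimension of $\mu$ need not be those at which its neighbours do. We overcome this with random partitions and a law of large numbers for martingales.

Theorem \ref{thm:exist} concerns suitably chosen scales. If all blow-up sequences are to subconverge, then the hypotheses of \cite[Theorem 1.4]{CS} are necessary, apart from the integrability of the gradient. Recall that $\mu$ is \emph{pointwise doubling} if $\limsup_{r\to0}\mu(B(x,2r))/\mu(B(x,r))<\infty$ for $\mu$-a.e.\ $x$.

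\begin{theorem}\label{thm:all}
For a map $f:(X,\mu)\to Y$ the following are equivalent.
\begin{itemize}
\item[(a)] For $\mu$-a.e.\ $x$ and every sequence $r_i\to0$, a subsequence of $(T_{x,r_i}f)$ converges in $\D$.
\item[(b)] The measure $\mu$ is pointwise doubling and $f$ has a Haj\l asz gradient.
\end{itemize}
\end{theorem}

Finally, \cite[Section 1.2]{CS} leaves open whether a map into a Banach space $V$ always has tangents with values in $V$. Proposition \ref{prop:c0} shows that this fails for a Lipschitz map $\R^2\to c_0$. We do not treat the measured Gromov--Hausdorff tangents of \cite[Theorem 1.5]{CS}.

\section{Preliminaries}\label{sec:prel}

\subsection{Ultralimits}
A property holds for $\omega$-a.e.\ $i$ if it holds on a set of indices belonging to $\omega$. We take $\omega$-limits of non-negative numbers in $[0,\infty]$. The space $Y_\omega$ consists of the classes $[a_i]_\omega$ of sequences $a_i\in Y_i$ at bounded distance from $\bar y_i$, with the metric $\lim_\omega d(a_i,a_i')$. It is complete. A sequence that is bounded on a set of $\omega$ also defines a class, after modification off that set.

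\subsection{Metric and measure theoretic notions}
Balls are open. Let $\Ml(Z)$ be the set of Borel measures on a pointed space $(Z,\bar z)$ that are finite on bounded sets. An \emph{$L$-test function} is an $L$-Lipschitz function $\Phi:Z\to[-1,1]$ with $\spt\Phi\subset B(\bar z,L)$. Following \cite[Definition 2.12]{Bate}, put
\[
F_Z^L(\mu,\nu)=\sup_\Phi\int\Phi\ud(\mu-\nu),\qquad
F_Z(\mu,\nu)=\inf\big(\{\tfrac12\}\cup\{\eps\in(0,\tfrac12):F_Z^{1/\eps}(\mu,\nu)<\eps\}\big),
\]
where the supremum is over $L$-test functions.

Let $Z$ be complete and separable. Then $F_Z$ is a separable metric, and its convergent sequences are those that converge against bounded continuous functions of bounded support \cite[Proposition 2.13, Lemma 2.14]{Bate}. By the portmanteau theorem, $\mu\mapsto\mu(U)$ is lower semicontinuous for open $U$, and $\mu\mapsto\mu(C)$ is upper semicontinuous for closed bounded $C$. If $\nu(\partial A)=0$, then $\mu\mapsto\mu|_A$ is continuous at $\nu$, and so is $\mu\mapsto\mu(A)$ when $A$ is bounded. These are statements about the metric $F_Z$, so they apply to $\omega$-limits too.

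If $Z\subset Z'$, $L\ge1$, and $\mu,\nu$ are measures on $Z$, then
\begin{equation}\label{eq:amb}
F^L_{Z'}(\mu,\nu)\le F^L_Z(\mu,\nu)\le F^{L+2}_{Z'}(\mu,\nu).
\end{equation}
For the second inequality, extend a test function by $0$ on $Z'\setminus B(\bar z,L+1)$ and apply McShane's theorem. So convergence does not depend on the ambient space.

\subsection{Convergence of spaces and mappings}
For pointed metric measure spaces, $d_{pmG}(X,X')$ is the infimum of $F_Z(\mu,\mu')$ over pointed isometric embeddings of $X$ and $X'$ into a common space $Z$. It vanishes exactly when there is a measure preserving pointed isometry between the supports, with basepoints added \cite[Corollary 4.13]{Bate}.

We use the following compactness criterion; see \cite[Corollary 3.22]{GMS} and \cite[Theorem 11.4]{PS}. A sequence $(X_i,\mu_i,\bar x_i)$ has a $d_{pmG}$-convergent subsequence if, for all $R,r,\eps>0$,
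\begin{itemize}
\item[(C1)] $\sup_i\mu_i(B(\bar x_i,R))<\infty$, and
\item[(C2)] there is $n$ such that each $B(\bar x_i,R)$ is covered by $n$ balls of radius $r$, up to a set of $\mu_i$-measure at most $\eps$.
\end{itemize}

For mapping packages, $d_{pmG}(f,f')$ is the infimum of $F_{Z\times W}(\mu_f,\mu'_{f'})$ over pointed isometric embeddings of the domains into a space $Z$ and of the targets into a space $W$ \cite[Definition 1.2]{CS}. Products carry the $\ell^2$-metric. Let $\M$ be the class of mapping packages. Let $\U=C([0,1])$, a Banach space which contains an isometric copy of every separable metric space. Parts (i) and (ii) of the next lemma are essentially in \cite[Section 4]{CS}.

\begin{lemma}\label{lem:real}
\begin{itemize}
\item[(i)] $d_{pmG}$ and $\D$ are separable pseudometrics on $\M$.
\item[(ii)] Let $d_{pmG}(f_i,f)\to0$, either as $i\to\infty$ or along $\omega$. The domains, and closed separable subsets of the targets containing the images and basepoints, embed isometrically in $\U$ with basepoints at $0$, so that $(\mu_i)_{f_i}\to\mu_f$ in $\Ml(\U\times\U)$. The analogous statement holds for spaces.
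\item[(iii)] In the situation of (ii), each of the conditions $\D(f_i,f)\to0$ and $\mu_i\to\mu$ in $\Ml(\U)$ is equivalent to
\begin{equation}\label{eq:esc}
\lim_{T\to\infty}\limsup_i\mu_i\big(\{x\in B(\bar x_i,R):d(f_i(x),\bar y_i)\ge T\}\big)=0\quad\text{for all }R>0.
\end{equation}
For convergence along $\omega$, read $\lim_\omega$ for $\limsup_i$.
\end{itemize}
\end{lemma}

\begin{proof}
For the triangle inequality, glue the ambient spaces along the domain and along the target of the middle package, and use the first inequality in \eqref{eq:amb}. Every package is at distance zero from one with domain and target $(\U,0)$. For such packages $\D$ is bounded by $F_{\U\times\U}(\mu_f,\mu'_{f'})+F_\U(\mu,\mu')$, which gives separability.

For (ii), choose $Z_i$ and $W_i$ that realize $d_{pmG}(f_i,f)$ up to $2^{-i}$. Glue the $Z_i$ along the domain of $f$ and the $W_i$ along its target. Pass to the relevant separable subsets and embed them in $\U$. By \eqref{eq:amb} the graph measures converge.

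For (iii), it is clear that $\mu_i\to\mu$ implies $\D(f_i,f)\to0$. If $\D(f_i,f)\to0$, then $\mu_i(B(\bar x_i,R))\to\mu(B(\bar x,R))$ for all but countably many $R$, by (ii) for spaces. Lower semicontinuity of the graph measures on $B(0,R)\times B(0,T)$ then gives \eqref{eq:esc}. Finally assume \eqref{eq:esc}, and let $\Phi$ be bounded and continuous on $\U$ with bounded support. Integrating $\Phi(u)\cdot\big(1\wedge(T+1-\|v\|)_+\big)$ against the graph measures and letting $T\to\infty$ gives $\int\Phi\ud\mu_i\to\int\Phi\ud\mu$. For convergence along $\omega$, note that the graph measures converge uniformly on these functions as $\Phi$ ranges over the $L$-test functions, so that $F^L_\U(\mu_i,\mu)\to0$ for every $L$.
\end{proof}

\section{Construction of the ultralimit mapping}\label{sec:constr}

In this section we prove the implication (a)$\Rightarrow$(b) of Theorem \ref{thm:main}, and Theorem \ref{thm:haj} apart from the convergence in $\D$. We assume \eqref{eq:dom} throughout.

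Let $\mathcal A$ be the algebra of Borel sets $A\subset Z$ with $\mu_\omega(\partial A)=0$. Call $R$ \emph{admissible} if $B_R\in\mathcal A$. All but countably many balls with a given centre lie in $\mathcal A$. Hence $\mathcal A$ generates the Borel sets, and the following holds.
\begin{itemize}
\item[(P)] For admissible $R$ and $\delta,\eta>0$ there are disjoint subsets $A_1,\dots,A_n\in\mathcal A$ of $B_R$, of diameter at most $\delta$, with $\mu_\omega(B_R\setminus\bigcup_jA_j)<\eta$.
\end{itemize}

For maps $u,v$ defined on $X_i$, where $i\in\N\cup\{\omega\}$, put
\[
\varrho_R(u,v)=\int_{B_R}1\wedge d(u,v)\ud\mu_i .
\]
A \emph{simple sequence} $s$ is given by a finite partition of $Z$ into sets $A_j\in\mathcal A$ and by bounded sequences $a_i^j\in Y_i$. We set $s_i=a_i^j$ and $s_\omega=[a_i^j]_\omega$ on $A_j$. For simple $s,s'$ and admissible $R$, passing to a common refinement gives
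\begin{equation}\label{eq:simple}
\varrho_R(s_\omega,s'_\omega)=\lim_\omega\varrho_R(s_i,s_i').
\end{equation}

\begin{lemma}\label{lem:approx}
A map $f:X_\omega\to Y_\omega$ is an ultralimit of $(f_i)$ if and only if, for all admissible $R$ and all $\eta>0$, there is a simple sequence $s$ with
\begin{equation}\label{eq:approx}
\lim_\omega\varrho_R(f_i,s_i)<\eta\quad\text{and}\quad\varrho_R(f,s_\omega)<\eta .
\end{equation}
The ultralimit is unique up to null sets. It exists if the first inequality in \eqref{eq:approx} can be achieved for all admissible $R$ and all $\eta>0$.
\end{lemma}

\begin{proof}
The identity in Definition \ref{def:ul} holds for simple sequences. If $A\subset B_R$, replacing $f_i$ and $f$ by $s_i$ and $s_\omega$ changes each side by less than $\eta$. So \eqref{eq:approx} is sufficient.

Conversely, let $f$ be an ultralimit. Summing over the pieces of the partition gives
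\begin{equation}\label{eq:id}
\lim_\omega\varrho_R(f_i,s_i)=\varrho_R(f,s_\omega)\quad\text{for every simple }s.
\end{equation}
The right side can be made arbitrarily small, since $f$ has separable image and the algebra $\mathcal A$ generates the Borel sets. This proves \eqref{eq:approx}. If $f'$ is another ultralimit, then \eqref{eq:id} gives $\varrho_R(f,f')\le2\varrho_R(f,s_\omega)$ for every $s$. Hence $f=f'$ almost everywhere.

For existence, take admissible $R_k\uparrow\infty$ and simple $s^k$ with $\lim_\omega\varrho_{R_k}(f_i,s_i^k)<2^{-k}$. By \eqref{eq:simple}, $\varrho_{R_k}(s^k_\omega,s^{k+1}_\omega)<2^{1-k}$. As $Y_\omega$ is complete, $s^k_\omega$ converges almost everywhere to a map $f$, and $\varrho_{R_k}(f,s^k_\omega)\le2^{2-k}$. So \eqref{eq:approx} holds.
\end{proof}

\begin{remark}
By \eqref{eq:simple} and \eqref{eq:approx}, ultralimits commute with postcomposition by pointed equi-Lipschitz maps. Also $\varrho_R(f_\omega,f'_\omega)=\lim_\omega\varrho_R(f_i,f'_i)$ for admissible $R$, whenever both ultralimits exist. These are the counterparts of properties (2) and (3) in \cite[Theorem 1.1]{IW}.
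\end{remark}

\begin{proposition}\label{prop:ab}
Condition (a) of Theorem \ref{thm:main} implies (b).
\end{proposition}

\begin{proof}
Fix an admissible $R$ and $0<\eps<1/R$. Take $\delta$ from (a), with sets $G_i$ as in Definition \ref{def:reg}; put $G_i=\varnothing$ for the exceptional indices. Take $A_1,\dots,A_n$ from (P) with $\eta=\eps$. Let $a_i^j$ be a value of $f_i$ on $G_i\cap A_j$, or $\bar y_i$ if that set is empty. These sequences are bounded by $1/\delta$. With the value $\bar y_i$ outside $\bigcup_jA_j$ they define a simple sequence $s$. We have $d(f_i,s_i)\le\eps$ on $G_i\cap\bigcup_jA_j$, so
\[
\lim_\omega\varrho_R(f_i,s_i)\le\eps\mu_\omega(B_R)+2\eps .
\]
Lemma \ref{lem:approx} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:haj}]
For $x\in Z$ define
\[
g_\omega(x)=\sup_{\delta>0}\ \lim_\omega\ \inf\{g_i(u):u\in X_i\cap B(x,\delta)\},
\]
with $\inf\varnothing=\infty$. This function is lower semicontinuous, and $g_\omega(x)\le\lim_\omega g_i(x_i)$ whenever $\lim_\omega x_i=x$.

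If $g_\omega(x)<\infty$, equality is attained by some sequence. Indeed, let $I_n\in\omega$ be the set of $i\ge n$ for which $X_i\cap B(x,1/n)$ contains a point where $g_i<g_\omega(x)+1/n$. Choose such a point $x_i$ for the largest $n$ with $i\in I_n$. We call $(x_i)$ a recovery sequence for $x$.

\emph{Proof of (ii) and (iii).} Let $K\subset U\cap\{g_\omega>\lambda\}$ be compact. Each point of $K$ is the centre of a ball in $U$ on which $g_i>\lambda$ for $\omega$-a.e.\ $i$. Let $O$ be a finite union of such balls covering $K$. Then
\[
\mu_\omega(K)\le\mu_\omega(O)\le\lim_\omega\mu_i(O)\le\lim_\omega\mu_i(U\cap\{g_i>\lambda\}).
\]
Inner regularity gives (ii), and hence (iii) for $p=\infty$. For $p<\infty$ and $0=\lambda_0<\dots<\lambda_n$, (ii) gives
\[
\sum_{j=1}^n(\lambda_j^p-\lambda_{j-1}^p)\,\mu_\omega(U\cap\{g_\omega>\lambda_j\})\le\lim_\omega\int_Ug_i^p\ud\mu_i .
\]
The supremum of the left side over all such choices is $\int_Ug_\omega^p\ud\mu_\omega$. This proves (iii). By (ii) and \eqref{eq:tight}, $g_\omega$ is finite $\mu_\omega$-a.e.

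\emph{Definition of the limit.} Let $x\in X_\omega$, $\lim_\omega x_i=x$ and $\lim_\omega g_i(x_i)<\infty$. The Haj\l asz inequality for $x_i$ and $b_i$ shows that $f_i(x_i)$ is bounded on a set of $\omega$. Put $f(x)=[f_i(x_i)]_\omega$. The Haj\l asz inequality also shows that $f(x)$ does not depend on the sequence. Applied to two recovery sequences, it shows that $g_\omega$ is a Haj\l asz gradient of $f$. Set $f=\bar y_\omega$ where $g_\omega=\infty$. Since $f$ is Lipschitz on each closed set $X_\omega\cap\{g_\omega\le\lambda\}$, it is Borel with separable image. Property (i) holds by construction.

\emph{The map $f$ is the ultralimit.} Fix an admissible $R$ and $\eta>0$. Choose $\lambda$ with $\lim_\omega\mu_i(B_R\cap\{g_i>\lambda\})<\eta$. By (ii), the same bound holds for $\mu_\omega$ and $g_\omega$. Given $\delta>0$, take $A_1,\dots,A_n$ from (P), and discard those that miss $X_\omega\cap\{g_\omega\le\lambda\}$. The remaining sets cover $B_R$ up to $\mu_\omega$-measure $2\eta$.

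In each of them choose $z^j\in X_\omega$ with $g_\omega(z^j)\le\lambda$, and a recovery sequence $(z_i^j)$. Let $s_i=f_i(z_i^j)$ on $A_j$ and $s_i=\bar y_i$ elsewhere, so that $s_\omega=f(z^j)$ on $A_j$. For $\omega$-a.e.\ $i$ we have $d(f_i,s_i)\le2\delta(2\lambda+1)$ on $A_j\cap\{g_i\le\lambda\}$. The same bound holds for $d(f,s_\omega)$ on $A_j\cap\{g_\omega\le\lambda\}$. So both quantities in \eqref{eq:approx} are at most
\[
3\eta+2\delta(2\lambda+1)\mu_\omega(B_R).
\]
Choosing first $\eta$ and then $\delta$ small, Lemma \ref{lem:approx} gives $f=f_\omega$. The convergence in $\D$ follows from Proposition \ref{prop:bc} below.
\end{proof}

\section{Mapping packages}

We now relate ultralimits to convergence. The gluing of targets in the next proof is a finite version of \cite[Theorem 1.6]{IW} and \cite[Lemma 4.9]{CS}.

\begin{proposition}\label{prop:bc}
Assume \eqref{eq:dom}. If $f_\omega$ is an ultralimit of $(f_i)$, then $\lim_\omega\D(f_i,f_\omega)=0$.
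\end{proposition}

\begin{proof}
Fix $L>2$, an admissible $R>L$, and $0<\eta<1/(2L^2)$. Take $s$ as in \eqref{eq:approx}, with pieces $A_j$ and values $a_i^j$ for $1\le j\le n$. Put $a_i^0=\bar y_i$, $a^j=[a_i^j]_\omega$, and
\[
\eta_i=\max_{0\le j,l\le n}\big|d(a_i^j,a_i^l)-d(a^j,a^l)\big| .
\]
Then $\lim_\omega\eta_i=0$.

Let $c_0=0$ and $c_j=\eta_i$ for $j\ge1$. Extend the metrics of $Y_i$ and $Y_\omega$ to their disjoint union by
\[
d(u,v)=\min_{0\le j\le n}\big(d(u,a_i^j)+c_j+d(a^j,v)\big),\qquad u\in Y_i,\ v\in Y_\omega .
\]
This is a pseudometric, because $|d(a_i^j,a_i^l)-d(a^j,a^l)|\le c_j+c_l$ for all $j,l$. In the metric quotient $W_i$ the basepoints coincide, and $d(a_i^j,a^j)\le\eta_i$.

Let $\Phi$ be an $L$-test function on $Z\times W_i$. Then $|\Phi(x,u)-\Phi(x,v)|\le L\,(1\wedge d(u,v))$, and each $\Phi(\cdot,a^j)$ is an $L$-test function on $Z$. In $\int\Phi(x,f_i(x))\ud\mu_i$ we replace $f_i$ by $s_i$, then $s_i$ by $s_\omega$, then $\mu_i$ by $\mu_\omega$, and finally $s_\omega$ by $f_\omega$. This gives
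\[
F^L_{Z\times W_i}\big((\mu_i)_{f_i},(\mu_\omega)_{f_\omega}\big)
\le L\varrho_R(f_i,s_i)+L\eta_i\mu_i(B_R)+\sum_{j=1}^nF_Z^L(\mu_i|_{A_j},\mu_\omega|_{A_j})+L\varrho_R(s_\omega,f_\omega).
\]
The $\omega$-limit of the right side is at most $2L\eta<1/L$. Hence $d_{pmG}(f_i,f_\omega)\le1/L$ for $\omega$-a.e.\ $i$. Since $L$ is arbitrary, \eqref{eq:dom} completes the proof.
\end{proof}

\begin{proposition}\label{prop:ca}
Condition (c) of Theorem \ref{thm:main} implies (a).
\end{proposition}

\begin{proof}
Realize the convergence in $\U\times\U$ by Lemma \ref{lem:real}, and let $\mu$ be the measure on the domain of $f$. Given $\eps>0$, choose $R>1/\eps$ with $\lim_\omega\mu_i(B(0,R))=\mu(B(0,R))$. By Lusin's theorem there is a compact $K\subset B(0,R)$ with $\mu(B(0,R)\setminus K)<\eps$ on which $f$ is continuous. Let $\Gamma$ be the graph of $f|_K$.

Choose $\delta<\eps/3$ so small that $\|f\|+\delta<1/\delta$ on $K$, and that $\|f(u)-f(u')\|\le\eps/3$ for $u,u'\in K$ with $\|u-u'\|\le3\delta$. Put
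\[
G_i=\{x\in X_i\cap B(0,R):\dist((x,f_i(x)),\Gamma)<\delta\}.
\]
Lower semicontinuity on open sets gives $\lim_\omega\mu_i(G_i)\ge\mu(K)$. So $\mu_i(B(0,R)\setminus G_i)<\eps$ for $\omega$-a.e.\ $i$. On $G_i$ we have $\|f_i\|<1/\delta$. If $x,x'\in G_i$ and $\|x-x'\|\le\delta$, comparison with nearby points of $\Gamma$ gives $\|f_i(x)-f_i(x')\|\le2\delta+\eps/3\le\eps$. Thus $G_i\cap B(0,1/\eps)$ satisfies Definition \ref{def:reg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Lemma \ref{lem:approx} with Propositions \ref{prop:ab}, \ref{prop:bc} and \ref{prop:ca}.
\end{proof}

We call a family precompact if each sequence in it has a convergent subsequence.

\begin{corollary}\label{cor:cpt}
A family $\mathcal F\subset\M$ is precompact for $\D$ if and only if its domains form a precompact family and, for every $\eps>0$, there is $\delta>0$ such that all members of $\mathcal F$ are $(\eps,\delta)$-regular.
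\end{corollary}

\begin{proof}
Under these conditions each sequence in $\mathcal F$ has an $\omega$-limit by Theorem \ref{thm:main}, and hence a convergent subsequence. Conversely, let $\mathcal F$ be precompact. Then so are its domains. If for some $\eps$ there were $f_i\in\mathcal F$ that are not $(\eps,1/i)$-regular, this sequence would satisfy (c) but not (a) in Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
Consider $f_i(x)=\lfloor2^ix\rfloor\bmod2$ on $[0,1]$ with Lebesgue measure. The graph measures converge in $[0,1]\times\R$, so $(f_i)$ is Cauchy for $d_{pmG}$. For $i\ge2$, every subset of $[0,1]$ of measure at least $9/10$ contains two points at distance $2^{-i}$, and $f_i$ differs by $1$ at these points. By Theorem \ref{thm:main} and Lemma \ref{lem:real}(iii), the sequence has no limit. So the completeness assertion in \cite[Lemma 4.5]{CS} does not hold as stated, and we do not use it. For a fixed target, incompleteness was noted in \cite{KL}.
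\end{remark}

\section{Tangents}

Fix $c>0$ and $\Lambda\ge1$ such that, for all $\mu$, $x$ and $r$,
\begin{equation}\label{eq:phi}
c\,\mu(B(x,r/\Lambda))\le\varphi_\mu(x,r)\le\varphi(0)\,\mu(B(x,\Lambda r)).
\end{equation}
We will also use the identity $T_{z,w,\rho}(T_{x,r}f)=T_{z,w,\rho r}f$.

\subsection{Preiss's phenomenon}
The Lebesgue density theorem can fail in a general metric measure space. It survives along doubling radii, a fact familiar from non-homogeneous harmonic analysis (see e.g.\ \cite{Hytonen}). A convergent blow-up sequence provides such radii automatically.

\begin{lemma}\label{lem:dens}
Let $S\subset X$ be Borel. For $\mu$-a.e.\ $x\in S$ the following holds. If $r_i\to0$ and $T_{x,r_i}X$ converges in $d_{pmG}$, then
\[
\frac{\mu(B(x,Rr_i)\setminus S)}{\varphi_\mu(x,r_i)}\to0\quad\text{for every }R>0 .
\]
\end{lemma}

\begin{proof}
For $n\in\N$ let $N_n$ be the set of $x\in S\cap\spt\mu$ for which there are arbitrarily small $r$ with
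\[
\mu(B(x,5r))\le n\,\mu(B(x,r)\setminus S).
\]
Let $O\supset S$ be open. The balls of this kind that lie in $O$ and have radius less than $1$ cover $N_n$. By the $5r$-covering theorem, the outer measure of $N_n$ is at most $n\,\mu(O\setminus S)$. Outer regularity shows that $N_n$ is null.

Let $x\in S\cap\spt\mu$ lie in no $N_n$. Then $\mu(B(x,r)\setminus S)/\mu(B(x,5r))\to0$ as $r\to0$. If $T_{x,r_i}X$ converges, then $\mu(B(x,5Rr_i))/\varphi_\mu(x,r_i)$ is bounded, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $\D(h_i,h)\to0$, realized in $\U\times\U$ as in Lemma \ref{lem:real}, with domain measures $\nu_i\to\nu$. Let $(y_i,w_i)\to(y,w)$, where $y_i\in\spt\nu_i$ and $y\in\spt\nu$.
\begin{itemize}
\item[(i)] There is a countable set $\Sigma$, depending only on $\nu$ and $y$, such that $T_{y_i,w_i,\rho}h_i\to T_{y,w,\rho}h$ in $\D$ for all $\rho\in(0,\infty)\setminus\Sigma$.
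\item[(ii)] For every $\rho>0$ there are $\rho_j\notin\Sigma$ with $T_{y,w,\rho_j}h\to T_{y,w,\rho}h$ in $\D$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho_i\to\rho>0$. The maps $(u,v)\mapsto((u-y_i)/\rho_i,(v-w_i)/\rho_i)$ converge uniformly on bounded sets, and so do their inverses. Hence the images of the graph measures under these maps converge, and likewise for the domain measures. So $T_{y_i,w_i,\rho_i}h_i\to T_{y,w,\rho}h$ provided that $\varphi_{\nu_i}(y_i,\rho_i)\to\varphi_\nu(y,\rho)$. The latter number is positive.

The images of $\nu_i$ under $\|\cdot-y_i\|$ converge in $\Ml([0,\infty))$ to the image of $\nu$ under $\|\cdot-y\|$. Let $\Sigma$ be the set of $\rho$ for which $t\mapsto\varphi(t/\rho)$ is discontinuous at an atom of the limit measure. This set is countable, since $\varphi$ is monotone and continuous at $0$. For $\rho\notin\Sigma$ the portmanteau theorem gives $\varphi_{\nu_i}(y_i,\rho)\to\varphi_\nu(y,\rho)$. This proves (i).

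If $\varphi$ is lower semicontinuous, then it is right continuous, and we choose $\rho_j\uparrow\rho$ outside $\Sigma$. Otherwise it is left continuous, and we choose $\rho_j\downarrow\rho$ outside $\Sigma$. In both cases $\varphi_\nu(y,\rho_j)\to\varphi_\nu(y,\rho)$ by dominated convergence. The first paragraph, applied to constant sequences, gives (ii).
\end{proof}

The next proof follows the scheme of Preiss \cite{Preiss}, as do those in \cite{LeDonne,GMR,Bate,CS}. Lemma \ref{lem:dens} replaces the density theorem, and measurable hulls make it unnecessary to study the measurability of tangents.

\begin{proof}[Proof of Theorem \ref{thm:preiss}]
Let $\mathcal B$ be a countable base for $(\M,\D)$. For $\mathcal O\in\mathcal B$ and $m\in\N$ put
\[
P_{\mathcal O,m}=\{z\in\spt\mu:\ T_{z,t}f\notin\mathcal O\text{ for all }0<t<1/m\}.
\]
Choose a Borel set $S_{\mathcal O,m}\supset P_{\mathcal O,m}$ such that every Borel subset of $S_{\mathcal O,m}\setminus P_{\mathcal O,m}$ is null. Let $x\in\spt\mu$ lie outside the exceptional null sets that Lemma \ref{lem:dens} assigns to these countably many Borel sets.

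Let $h$, $y$, $w$, $\rho$ be as in the statement, with $h_i=T_{x,r_i}f\to h$, and let $\nu_i$ be the domain measure of $h_i$. Realize the convergence in $\U\times\U$, and let $\gamma_i(z)\in\U\times\U$ be the point that represents $(z,f(z))$ in the $i$-th embedding. The set $\Tan(f,x)$ is closed, so by Lemma \ref{lem:cont}(ii) we may assume that $\rho\notin\Sigma$.

Suppose that $T_{y,w,\rho}h\notin\Tan(f,x)$. Then there are $\mathcal O\ni T_{y,w,\rho}h$ and $m$ such that $x$ belongs to $P=P_{\mathcal O,m}$. Write $S=S_{\mathcal O,m}$. For $\delta>0$ consider the Borel sets $G_i=\gamma_i^{-1}(B((y,w),\delta))$. Since $(y,w)\in\spt\nu_h$, we have $\liminf_i\nu_i(G_i)>0$. The $G_i$ lie in $B(x,Rr_i)$ for a fixed $R$, so $\nu_i(G_i\setminus S)\to0$ by Lemma \ref{lem:dens}. Hence $G_i\cap S$ has positive measure for large $i$, and therefore it meets $P$.

As $\delta$ is arbitrary, there are $z_i\in P$ with $\gamma_i(z_i)\to(y,w)$. Lemma \ref{lem:cont}(i) gives
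\[
T_{z_i,\rho r_i}f=T_{z_i,f(z_i),\rho}h_i\longrightarrow T_{y,w,\rho}h\in\mathcal O .
\]
Since $\rho r_i\to0$, this contradicts $z_i\in P$.
\end{proof}

\subsection{Compactness of blow-ups}

\begin{lemma}\label{lem:blow}
Let $f$ have a Haj\l asz gradient $g$. For $\mu$-a.e.\ $x$ the following holds. If $r_i\to0$ and $T_{x,r_i}X\to(X',\nu,o)$ in $d_{pmG}$, then $\lim_\omega\D(T_{x,r_i}f,h)=0$ for a Lipschitz map $h$ on $\{o\}\cup\spt\nu$ that preserves basepoints. In particular $h\in\Tan(f,x)$, and every element of $\Tan(f,x)$ is at distance zero from such a map.
\end{lemma}

\begin{proof}
For almost every $x$ there is $\lambda\in\N$ such that $x\in S=\{g\le\lambda\}$ and the conclusion of Lemma \ref{lem:dens} holds for $S$ at $x$. The function $g$ is a Haj\l asz gradient of every $T_{x,r_i}f$. By Lemma \ref{lem:dens}, the normalized measure of $\{g>\lambda\}$ in any fixed ball tends to zero. So Theorem \ref{thm:haj} applies with $b_i=x$; let $h$ be the ultralimit. By parts (i) and (ii) of that theorem, $h$ preserves basepoints, and the open set $\{g_\omega>\lambda\}$ misses $\{o\}\cup\spt\nu$. Thus $h$ is $2\lambda$-Lipschitz there.
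\end{proof}

\begin{remark}\label{rmk:same}
If $f$ is Lipschitz, every sequence $T_{x,r_i}f$ satisfies \eqref{eq:esc}. The same holds at almost every $x$ if $f$ has a Haj\l asz gradient $g$ and $\mu$ is pointwise doubling. Indeed, almost every $x$ is then a density point of some $\{g\le\lambda\}$, and $\mu(B(x,Rr))/\varphi_\mu(x,r)$ stays bounded as $r\to0$. In these cases Lemma \ref{lem:real}(iii) shows that $\D$ and $d_{pmG}$ define the same tangents.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Assume (b). For a pointwise doubling measure and almost every $x$, each sequence $T_{x,r_i}X$ with $r_i\to0$ has a convergent subsequence. See \cite[Proposition 5.3]{Bate} or \cite[Theorem B.5]{PS}; by \eqref{eq:phi} the choice of normalization is immaterial. Lemma \ref{lem:blow} now gives (a).

Assume (a). For almost every $x$ the ratio $\mu(B(x,2\Lambda r))/\varphi_\mu(x,r)$ is bounded as $r\to0$. By \eqref{eq:phi}, $\mu$ is pointwise doubling, and $\varphi_\mu(x,r)$ is comparable to $\mu(B(x,r))$ for small $r$. Apply Corollary \ref{cor:cpt} to the family $\{T_{x,2^{-k}}f:k\in\N\}$, with $\eps$ small. It follows that almost every $x$ lies in one of the increasing Borel sets $S_n\subset\spt\mu$ defined by
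\[
\mu\big(\{z\in B(x,2r):d(f(z),f(x))>nr\}\big)\le\tfrac13\mu(B(x,r))\quad\text{for all }r=2^{-k},\ k\ge n .
\]

Let $x,x'\in S_n$ with $0<d(x,x')\le2^{-n}$, and choose $r=2^{-k}$ with $d(x,x')\le r<2d(x,x')$. We may assume that $\mu(B(x',r))\le\mu(B(x,r))$. The ball $B(x,r)$ lies in $B(x',2r)$, and the two exceptional sets cannot cover it. Hence $d(f(x),f(x'))\le2nr\le4n\,d(x,x')$. So $f$ is Lipschitz on every compact subset of $S_n$.

Choose increasing compact sets $K_n\subset S_n$ whose union has full measure, and increasing Lipschitz constants $L_n$ for $f|_{K_n}$. The function equal to $L_n$ on $K_n\setminus K_{n-1}$, and to $\infty$ off $\bigcup_nK_n$, is a Haj\l asz gradient of $f$.
\end{proof}

\subsection{Existence of tangents}
Theorem \ref{thm:exist}(i) rests on the following choice of scales.

\begin{proposition}\label{prop:scales}
Let $(X,\mu)$ be a metric measure space. For $\mu$-a.e.\ $x$ with $\underline{\dim}(\mu,x)<\infty$ there is a sequence $r_j\to0$ with the following property. For each $a\in\N$ there are $C_a$ and $n_a$ such that, for all large $j$,
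\begin{itemize}
\item[(i)] $\mu(B(x,2^ar_j))\le C_a\,\mu(B(x,2^{-a}r_j))$;
\item[(ii)] $B(x,2^ar_j)$ is covered by $n_a$ balls of radius $2^{-a}r_j$, up to a set of measure at most $2^{-a}\mu(B(x,r_j))$.
\end{itemize}
\end{proposition}

The statement is local and is unchanged when $\mu$ is multiplied by a constant. So we may restrict $\mu$ to a ball, and assume in the proof that $\mu$ is a probability measure with $\spt\mu=X$. Put
\[
v_k=v_k(x)=-\log\mu(B(x,2^{-k})),\qquad k\ge0 .
\]
This is a non-negative, non-decreasing sequence.

\subsubsection*{Random partitions}
We use the partitions of Calinescu, Karloff and Rabani \cite{CKR}, in the form given for measures by Naor and Tao \cite{NT}. The one-scale estimate \eqref{eq:cut} is known; we follow the argument of Mendel and Naor \cite{MN}. Related partitions are combined with local dimension, for a different purpose, in \cite{QW}. The martingale step in Lemma \ref{lem:small} is in the spirit of the local entropy averages of \cite{HS}.

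Choose, all independently, radii $\rho_j$ uniformly distributed in $[2^{-j-2},2^{-j-1}]$ and points $\xi_{j,1},\xi_{j,2},\dots$ of law $\mu$, for $j\ge0$. We write $\PP$ and $\E$ for probability and expectation with respect to these choices. Almost surely each sequence $(\xi_{j,l})_l$ is dense in $X$. Put
\[
\tau_j(x)=\min\{l:d(x,\xi_{j,l})<\rho_j\},\qquad
Q_k(x)=\{z:\tau_j(z)=\tau_j(x)\text{ for }0\le j\le k\}.
\]
The sets $Q_k(x)$ are the cells of a refining sequence of countable Borel partitions, and $Q_k(x)\subset B(x,2^{-k})$. The $\tau_j$ are jointly measurable in $x$ and the random data. By Fubini's theorem, so are the functions defined from them below.

Fix $x$, and let $k\ge0$, $m\ge3$ and $t=2^{-k-m}$. Let $\Omega_{k,m}$ be the event that, for every $j\le k$, the first $\xi_{j,l}$ in $B(x,\rho_j+t)$ lies in $B(x,\rho_j-t)$. On this event $\tau_j$ is constant on $B(x,t)$ for all $j\le k$. Therefore
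\begin{equation}\label{eq:pad}
B(x,2^{-k-m})\subset Q_k(x)\subset B(x,2^{-k})\quad\text{on }\Omega_{k,m}.
\end{equation}

\begin{lemma}\label{lem:pad}
For all $x\in X$, $m\ge3$ and $N\ge1$,
\[
\sum_{k=0}^{N-1}\PP(\Omega_{k,m}^c)\le48\cdot2^{-m}\,v_{N+2}.
\]
\end{lemma}

\begin{proof}
Write $\ell(u)=\log\mu(B(x,u))$. Given $\rho_j=\rho$, the condition at level $j$ fails with probability
\[
1-\frac{\mu(B(x,\rho-t))}{\mu(B(x,\rho+t))}\le\ell(\rho+t)-\ell(\rho-t).
\]
Here $t\le2^{-j-3}$. Averaging over $\rho\in[2^{-j-2},2^{-j-1}]$ and using that $\ell$ is monotone, the failure probability is at most
\begin{equation}\label{eq:cut}
2^{j+2}\cdot2t\,\big(\ell(2^{-j})-\ell(2^{-j-3})\big)=2^{3-m}\,2^{j-k}\,(v_{j+3}-v_j).
\end{equation}
Sum over $0\le j\le k<N$, using $\sum_{k\ge j}2^{j-k}=2$ and $\sum_{j<N}(v_{j+3}-v_j)\le3v_{N+2}$.
\end{proof}

\subsubsection*{The mass of small cells}
For integers $L\ge1$ and $n\ge2$ define
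\[
S_k=\{z:\mu(Q_{k+L}(z))<\mu(Q_k(z))/n\},\qquad
\pi_k(x)=\frac{\mu(S_k\cap Q_k(x))}{\mu(Q_k(x))},
\]
with $\pi_k=0$ on null cells. A finite dimensional point can lie in only few of the sets $S_k$. The next lemma turns this into information on the mass of $S_k$ near the point.

Suppose that $\underline{\dim}(\mu,x)<\infty$. Then there are $s\in(0,\infty)$ and $M_q\to\infty$ with $v_{M_q}\le sM_q$. Put $N_q=M_q-\lfloor\sqrt{M_q}\rfloor$, so that
\begin{equation}\label{eq:Nq}
\limsup_{q\to\infty}v_{N_q+m}/N_q\le s\quad\text{for every fixed }m .
\end{equation}
For a bounded sequence $(t_k)$ let $\Av(t_k)=\limsup_qN_q^{-1}\sum_{k<N_q}t_k$. This functional is subadditive and is unchanged by shifts of the index. It depends on $x$, but not on the random partitions. Lemma \ref{lem:pad} gives
\begin{equation}\label{eq:avpad}
\Av\big(\PP(\Omega_{k,m}^c)\big)\le48s\,2^{-m}.
\end{equation}

\begin{lemma}\label{lem:small}
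For $\mu$-a.e.\ $x$ with $\underline{\dim}(\mu,x)<\infty$, and for all $L$ and $n$,
\[
\Av\big(\E\,\pi_k(x)\big)\le Ls/\log n .
\]
\end{lemma}

\begin{proof}
First fix the partitions, and let $\mathcal F_k$ be the $\sigma$-algebra generated by the cells $Q_k$. The set $S_k$ is $\mathcal F_{k+L}$-measurable, and $\pi_k$ is the conditional expectation of $\chi_{S_k}$ given $\mathcal F_k$, with respect to $\mu$. So, as $k$ runs through a residue class modulo $L$, the functions $\chi_{S_k}-\pi_k$ form a bounded martingale difference sequence. By the strong law of large numbers for such sequences,
\[
\frac1N\sum_{k<N}(\chi_{S_k}-\pi_k)\to0\quad\mu\text{-a.e.}
\]
Also, $\mu$-a.e.\ point lies only in cells of positive measure. By Fubini's theorem, for $\mu$-a.e.\ $x$ both statements hold at $x$ almost surely, for all $L$ and $n$. Fix such an $x$. Bounded convergence gives
\begin{equation}\label{eq:lln}
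\Av\big(\E\,\pi_k(x)\big)=\Av\big(\PP(x\in S_k)\big).
\end{equation}

Fix $m\ge3$ and $N$, and let $U$ be the number of $k<N$ for which $\Omega_{k,m}$ fails. We claim that almost surely
\begin{equation}\label{eq:count}
\#\{k<N:x\in S_k\}\le\frac{L\,v_{N+m}}{\log n}+L+U .
\end{equation}
This is clear if $U=N$. Otherwise let $k_*$ be the largest $k<N$ for which $\Omega_{k,m}$ holds. The numbers $V_k=-\log\mu(Q_k(x))$ are non-negative and non-decreasing, and $V_{k_*}\le v_{N+m}$ by \eqref{eq:pad}. If $x\in S_k$, then $V_{k+L}-V_k>\log n$. Since
\[
\sum_{0\le k\le k_*-L}(V_{k+L}-V_k)\le LV_{k_*},
\]
at most $Lv_{N+m}/\log n$ indices $k\le k_*-L$ satisfy $x\in S_k$. There are at most $L+U$ other indices below $N$. This proves \eqref{eq:count}.

Take expectations in \eqref{eq:count} with $N=N_q$. By \eqref{eq:Nq} and \eqref{eq:avpad}, the right side of \eqref{eq:lln} is at most $Ls/\log n+48s\,2^{-m}$. Now let $m\to\infty$.
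\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scales}]
Fix $x$ as in Lemma \ref{lem:small}. For parameters $m\ge3$, $L\ge1$ and $n\ge2$ consider the deterministic quantity
\[
\kappa_k=\inf_{z_1,\dots,z_n\in X}\frac{\mu\big(B(x,2^{-k-m})\setminus\bigcup_{l=1}^nB(z_l,2^{-k-L})\big)}{\mu(B(x,2^{-k}))}.
\]
Almost surely $Q_k(x)\setminus S_k$ is a union of at most $n$ cells of level $k+L$, each contained in a ball of radius $2^{-k-L}$. By \eqref{eq:pad}, $\kappa_k\le\pi_k(x)$ almost surely on $\Omega_{k,m}$. Thus, if $\kappa_k\ge\theta>0$, then $\theta\,\PP(\Omega_{k,m})\le\E\,\pi_k(x)$, and so
\[
1\le\PP(\Omega_{k,m}^c)+\theta^{-1}\E\,\pi_k(x).
\]
By \eqref{eq:avpad} and Lemma \ref{lem:small},
\begin{equation}\label{eq:bad1}
\Av\big(\chi_{\{\kappa_k\ge\theta\}}\big)\le48s\,2^{-m}+\frac{Ls}{\theta\log n}.
\end{equation}
Moreover $\sum_{k<N}(v_{k+L}-v_k)\le Lv_{N+L}$. Hence, for $K>0$,
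\begin{equation}\label{eq:bad2}
\Av\big(\chi_{\{v_{k+L}-v_k>K\}}\big)\le Ls/K .
\end{equation}

Given $a\ge1$, we choose the parameters in the following order.
\begin{enumerate}
\item Take $m\ge3$ with $48s\,2^{-m}\le2^{-a-2}$, and put $L=m+2a$.
\item Take $K$ with $Ls/K\le2^{-a-2}$, and put $\theta=2^{-a}e^{-K}$.
\item Take $n$ with $Ls/(\theta\log n)\le2^{-a-2}$.
\end{enumerate}
Call an integer $e\ge0$ \emph{$a$-good} if $k=e-m-a$ is non-negative, $v_{k+L}-v_k\le K$, and $\kappa_k<\theta$. By \eqref{eq:bad1} and \eqref{eq:bad2}, the indicator of the integers that are not $a$-good has $\Av$ at most $3\cdot2^{-a-2}$. These bounds sum to $3/4$ over $a\ge1$. So for each $j$ there are infinitely many integers that are $a$-good for all $a\le j$. Choose such an integer $e_j\ge j$, and put $r_j=2^{-e_j}$.

Let $j\ge a$ and $k=e_j-m-a$, with the parameters belonging to $a$. Then $2^{-k-m}=2^ar_j$ and $2^{-k-L}=2^{-a}r_j$. Hence
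\[
\mu(B(x,2^ar_j))\le\mu(B(x,2^{-k}))\le e^K\mu(B(x,2^{-a}r_j)),
\]
which is (i). Since $\kappa_k<\theta$, some $n$ balls of radius $2^{-a}r_j$ cover $B(x,2^ar_j)$ up to measure
\[
\theta\,\mu(B(x,2^{-k}))\le2^{-a}\mu(B(x,2^{-a}r_j))\le 2^{-a}\mu(B(x,r_j)).
\]
This is (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}(i)]
Let $x$ satisfy the conclusions of Proposition \ref{prop:scales} and Lemma \ref{lem:blow}. By \eqref{eq:phi} and Proposition \ref{prop:scales}(i), the numbers $\varphi_\mu(x,r_j)$ and $\mu(B(x,r_j))$ are comparable, uniformly in $j$. So the spaces $T_{x,r_j}X$ satisfy (C1) and (C2). For given $R,r,\eps$, the finitely many indices not covered by the proposition are handled by the tightness of each individual measure.

Pass to a subsequence converging to some $(X',\nu,o)$. By Proposition \ref{prop:scales}(i) and upper semicontinuity on closed balls, every ball centred at $o$ has positive $\nu$-measure. Thus $o\in\spt\nu$, and Lemma \ref{lem:blow} provides the tangent $h$.

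For the last assertion, let $\mathcal H^s(A)=0$ for some $s>0$. Every point of $\spt\mu$ with $\underline{\dim}(\mu,x)=\infty$ lies in one of the sets
\[
H_n=\{x:\mu(B(x,r))\le r^s\text{ for all }r<1/n\}.
\]
The set $A\cap H_n$ can be covered by balls of radii $t_l<1/n$, centred in $H_n$, with $\sum_lt_l^s$ arbitrarily small. So it is $\mu$-null. Hence $\underline{\dim}(\mu,x)<\infty$ at $\mu$-a.e.\ point of any set of finite Hausdorff dimension.
\end{proof}

\appendix
\section{Two examples}

\begin{proof}[Proof of Theorem \ref{thm:exist}(ii)]
Put $t_k=-k^{-1}\log\psi(2^{-k})$, so that $t_k\to\infty$. Let
\[
n_k=\max\big\{2,\ \lfloor\exp(\textstyle\inf_{j\ge k}t_j)\rfloor\big\}.
\]
Then $n_k\to\infty$, and $n_1\cdots n_k\le e^{kt_k}=1/\psi(2^{-k})$ for large $k$.

Let $X=\prod_{k\ge1}\{1,\dots,n_k\}$, with $d(x,y)=2^{-k}$ when $x$ and $y$ first differ in the $k$-th coordinate. Let $\mu$ be the product of the uniform probability measures. Covering $X$ by the cylinders of length $k$ shows that its $\psi$-Hausdorff measure is at most $1$. If $2^{-k}<r\le2^{1-k}$, then $\mu(B(x,r))=n_k\,\mu(B(x,r/2))$ for every $x$. By \eqref{eq:phi},
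\[
\frac{\mu(B(x,2\Lambda r))}{\varphi_\mu(x,r)}\to\infty\quad\text{as }r\to0 .
\]
So no sequence $T_{x,r_i}X$ with $r_i\to0$ converges.
\end{proof}

\begin{proposition}\label{prop:c0}
There is a $1$-Lipschitz map $f:\R^2\to c_0$ such that, for Lebesgue almost every $x$, no element of $\Tan(f,x)$ has target $c_0$.
\end{proposition}

\begin{proof}
Let $(e_k)$ be dense in the unit circle, and put
\[
f(x)=\big(\dist(\langle x,e_k\rangle,2^{-k}\mathbb Z)\big)_{k\ge1}\in c_0 .
\]
For almost every $x$ and every $k$, the $k$-th coordinate is affine near $x$, with gradient $\pm e_k$. At such a point
\begin{equation}\label{eq:md}
r^{-1}\|f(x+ru)-f(x+ru')\|_\infty\to|u-u'|\quad\text{as }r\to0,
\end{equation}
uniformly for $u,u'$ in bounded sets.

Suppose that $h:(X',\nu,o)\to c_0$ belongs to $\Tan(f,x)$. The spaces $T_{x,r}\R^2$ are all isomorphic, so $\spt\nu$ is isometric to the Euclidean plane. In a realization as in Lemma \ref{lem:real}, any two points $(y,w)$ and $(y',w')$ of $\spt\nu_h$ are limits of points on the rescaled graphs of $f$. By \eqref{eq:md}, $\|w-w'\|_\infty=d(y,y')$. So $h$ is isometric on a dense subset of $\spt\nu$, and we obtain an isometric embedding $H:\R^2\to c_0$.

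The norm of an element of $c_0$ is attained at some coordinate. So each line through the origin contains a unit vector $u$ with $H_k(u)-H_k(-u)=2$ for some $k$. There are uncountably many lines, so two non-parallel vectors $u,u'$ share the same $k$. Then
\[
4=\big(H_k(u)-H_k(-u')\big)+\big(H_k(u')-H_k(-u)\big)\le2|u+u'|<4,
\]
a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bate} D. Bate, \emph{Characterising rectifiable metric spaces using tangent spaces}, Invent. Math. 230 (2022), 995--1070.

\bibitem{CS} M. Cakovi\'c and E. Soultanis, \emph{Limits of mapping packages and tangents of Sobolev maps}, arXiv:2608.13124.

\bibitem{CKR} G. Calinescu, H. Karloff and Y. Rabani, \emph{Approximation algorithms for the 0-extension problem}, SIAM J. Comput. 34 (2005), 358--372.

\bibitem{David} G. C. David, \emph{Tangents and rectifiability of Ahlfors regular Lipschitz differentiability spaces}, Geom. Funct. Anal. 25 (2015), 553--579.

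\bibitem{Frechet} M. Fr\'echet, \emph{Sur les ensembles compacts de fonctions mesurables}, Fund. Math. 9 (1927), 25--32.

\bibitem{GMR} N. Gigli, A. Mondino and T. Rajala, \emph{Euclidean spaces as weak tangents of infinitesimally Hilbertian metric measure spaces with Ricci curvature bounded below}, J. Reine Angew. Math. 705 (2015), 233--244.

\bibitem{GMS} N. Gigli, A. Mondino and G. Savar\'e, \emph{Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows}, Proc. Lond. Math. Soc. 111 (2015), 1071--1129.

\bibitem{HS} M. Hochman and P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. 175 (2012), 1001--1059.

\bibitem{Hytonen} T. Hyt\"onen, \emph{A framework for non-homogeneous analysis on metric spaces, and the RBMO space of Tolsa}, Publ. Mat. 54 (2010), 485--504.

\bibitem{IW} T. Ikonen and S. Wenger, \emph{Ultralimits of Sobolev maps and stability of Dehn functions}, arXiv:2603.05246.

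\bibitem{KL} S. Kliem and W. L\"ohr, \emph{Existence of mark functions in marked metric measure spaces}, Electron. J. Probab. 20 (2015), no. 73, 1--24.

\bibitem{LeDonne} E. Le Donne, \emph{Metric spaces with unique tangents}, Ann. Acad. Sci. Fenn. Math. 36 (2011), 683--694.

\bibitem{MN} M. Mendel and A. Naor, \emph{Ramsey partitions and proximity data structures}, J. Eur. Math. Soc. 9 (2007), 253--275.

\bibitem{NT} A. Naor and T. Tao, \emph{Random martingales and localization of maximal inequalities}, J. Funct. Anal. 259 (2010), 731--779.

\bibitem{PS} E. Pasqualetto and T. Schultz, \emph{Ultralimits of pointed metric measure spaces}, arXiv:2102.11365.

\bibitem{Preiss} D. Preiss, \emph{Geometry of measures in $\R^n$: distribution, rectifiability, and densities}, Ann. of Math. 125 (1987), 537--643.

\bibitem{QW} H. Qiu and Q. Wang, \emph{Conformal dimension of measures and quasisymmetric dimension reduction}, arXiv:2608.12873.

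\end{thebibliography}

\end{document}
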